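\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{pxfonts}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}

\title{\large \bf DIVIDED DIFFERENCES AND THE HUA-PICKRELL FELLER PROCESS ON THE BOUNDARY OF THE GRAPH OF SPECTRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Assiotis: for every complex parameter $s$ the Hua-Pickrell diffusions determine a unique Feller semigroup on the boundary $\Omega$ of the graph of spectra, and for $\Re(s)>-\frac12$ the Hua-Pickrell measure is its only invariant probability measure. We evaluate the $N$-particle semigroup on the functions $\det(f_i(x_j))/\Delta_N(x)$. The result is a determinant of averages of one-dimensional semigroups, each coming from a linear stochastic equation. The Feller property, the uniqueness of the invariant measure and the intertwining relation all follow from this computation.
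\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main result of Assiotis \cite{HP}, the existence of a Feller process on the boundary $\Omega$ of the \textit{graph of spectra} which preserves the \textit{Hua-Pickrell measure}. In that work, for each $s\in\mathbb{C}$, one has Markov semigroups $P^N_t$ on the Weyl chambers $W^N$, together with links $\Lambda_N^{N+1}$ from $W^{N+1}$ to $W^N$ and $\Lambda_N^\infty$ from $\Omega$ to $W^N$. The theorem says that exactly one Feller semigroup $P_t^\infty$ on $\Omega$ satisfies
\begin{align*}
P_t^\infty\Lambda_N^\infty=\Lambda_N^\infty P_t^N,\qquad t\ge0,\ N\ge1,
\end{align*}
and that for $\Re(s)>-\frac12$ its unique invariant probability measure is the Hua-Pickrell measure $\mu^s_{HP}$. This is Corollary 5.3 of \cite{HP} and Theorem \ref{main} below.

The passage from finite $N$ to $\Omega$ is the \textit{method of intertwiners} of Borodin and Olshanski \cite{BO12}, and it is brief. The work lies in checking its hypotheses, for which \cite{HP} uses separate tools. The Feller property of $P_t^N$ rests on the theory of singular stochastic equations \cite{GM}, together with either derivative estimates for heat kernels or an auxiliary matrix diffusion. Uniqueness of the invariant measure uses strict total positivity. The intertwining uses a dual diffusion and a block determinant of size $2N+1$ from \cite{AOW}. The Feller property of $\Lambda_N^\infty$ uses a multidimensional Plancherel formula. We need none of these.

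The construction has since been adapted to other models by Assiotis and Mirsajjadi \cite{AM24}, who also treat convergence to equilibrium, and by Bufetov and Kawamoto \cite{BK}. The Hua-Pickrell limit was described by an equation on entire functions in \cite{AM26}, and Assiotis and Li \cite{AL} proved uniqueness in law for that equation, taking existence from the earlier works.

We now describe the argument. In Section \ref{secboundary} we recall the boundary and reduce the decay of $\Lambda_N^\infty$ at infinity to an estimate on one matrix entry. In Section \ref{seconedim} we realize the underlying one-dimensional semigroups $Q_t^n$ by a stochastic flow which is affine in the starting point. Differentiating this flow turns $Q_t^n$ into $Q_t^{n-1}$. In Section \ref{secsemigroups} we deduce the central formula,
\begin{align*}
P_t^N\left[\frac{\det(f_i(x_j))}{\Delta_N(x)}\right]=\det\left(A_kQ_t^{N-k}f_i^{(k)}\right)_{1\le i\le N,\ 0\le k\le N-1},
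\end{align*}
where $A_k$ is an integral over convex combinations of $x_1,\dots,x_{k+1}$. The right side has no singularity when coordinates coincide, which gives the Feller property. For $\Re(s)>-\frac12$ it forgets $x$ as $t\to\infty$, which gives uniqueness of the invariant measure. In Section \ref{secintertwining} we note that the link acts on the same functions by integrating each $f_i$, so the intertwining becomes a short computation, and we conclude.

Several ingredients have earlier sources. The relation between $Q_t^n$ and $Q_t^{n-1}$ is equivalent to the combination of Siegmund duality and an $h$-transform in \cite{HP}. The same chain of semigroups, as well as divided differences, is used in \cite{Exact} to compute correlation kernels. The affine flow is familiar from Bougerol's identity, see \cite{Bougerol}. Divided differences and splines describe corners of orbital measures in \cite{OlsSplines,Faraut}, and Olshanski \cite[Section 9]{OlsQ} uses ratios of determinants to prove that certain $q$-deformed links are Feller. Discrete intertwinings are proved by the Cauchy-Binet formula in \cite{Inhom}. Our contribution is to obtain all the required properties of $P_t^N$ from its action on one class of test functions.

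Apart from textbook results, we quote only the facts needed to set up the problem, all of which \cite{HP} also quotes. They are the classification of unitarily invariant measures, the formula for the law of a corner, and two classical properties of one-dimensional transition densities. No result proved in \cite{HP} is used.

\section{The graph of spectra and its boundary}\label{secboundary}

We write $C_0(E)$ for the real continuous functions on $E$ vanishing at infinity. A \textit{Feller semigroup} is a strongly continuous semigroup on $C_0(E)$ given by Markov kernels. Let $W^N=\{x\in\R^N:x_1\le\dots\le x_N\}$, with interior $\mathring W^N$, and let $\Delta_N(x)=\prod_{i<j}(x_j-x_i)$.

For $x\in W^{N+1}$, let $\Lambda_N^{N+1}(x,\cdot)$ be the law of the ordered spectrum of the top left $N\times N$ corner of $U^*\mathrm{diag}(x)U$, where $U$ is a Haar unitary matrix. By dominated convergence this law is weakly continuous in $x$. For $x\in\mathring W^{N+1}$ it is given by \cite[Proposition 4.2]{Bar}:
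\begin{align}\label{link}
\Lambda_N^{N+1}(x,dy)=\frac{N!\,\Delta_N(y)}{\Delta_{N+1}(x)}\,\mathbf 1(x_1\le y_1\le x_2\le\dots\le y_N\le x_{N+1})\,dy.
\end{align}
A sequence of probability measures $\nu_N$ on $W^N$ is \textit{coherent} if $\nu_{N+1}\Lambda_N^{N+1}=\nu_N$ for all $N\geq1$.

Let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\delta)\in\R^\infty\times\R^\infty\times\R\times\R$ such that
\begin{align*}
\alpha_1^\pm\ge\alpha_2^\pm\ge\dots\ge0,\qquad \gamma_2:=\delta-\sum_k(\alpha_k^+)^2-\sum_k(\alpha_k^-)^2\ge0,
\end{align*}
with the product topology. The sets $\{|\gamma_1|+\delta\le K\}$ are compact. Hence $\Omega$ is locally compact, and $\omega\to\infty$ means $|\gamma_1|+\delta\to\infty$. For $r\in\R$ put
\begin{align*}
F_\omega(r)=e^{i\gamma_1r-\gamma_2r^2/2}\prod_{k\geq 1}\frac{e^{-i\alpha_k^+r}}{1-i\alpha_k^+r}\,\frac{e^{i\alpha_k^-r}}{1+i\alpha_k^-r}.
\end{align*}
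Call a probability measure on infinite Hermitian matrices \textit{invariant} if it is preserved under conjugation by $\mathbb U(N)$ for every $N$. We quote the classification theorem of Pickrell \cite{Pic} and Olshanski and Vershik \cite{OV}, with the ergodic decomposition of \cite[Section 4 and Theorem 9.1]{BO01}.

\begin{thm}\label{classification}
For each $\omega\in\Omega$ there is a unique invariant probability measure $M_\omega$ such that
\begin{align*}
\int e^{i(r_1X_{11}+\dots+r_NX_{NN})}M_\omega(dX)=\prod_{j=1}^NF_\omega(r_j),\qquad N\ge1,\ r\in\R^N.
\end{align*}
Every invariant probability measure equals $\int M_\omega\,\nu(d\omega)$ for a unique Borel probability measure $\nu$ on $\Omega$.
\end{thm}

Define $\Lambda_N^\infty(\omega,\cdot)$ as the law of the ordered spectrum of the $N\times N$ corner under $M_\omega$. A unitarily invariant law on $N\times N$ Hermitian matrices is determined by the law of its spectrum, and passing to the next smaller corner applies the link. By Kolmogorov's extension theorem, invariant measures therefore correspond to coherent sequences. So Theorem \ref{classification} can be restated as follows.

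\begin{cor}\label{bijection}
The map $\nu\mapsto(\nu\Lambda_N^\infty)_{N\ge1}$ is a bijection from probability measures on $\Omega$ onto coherent sequences.
\end{cor}

\begin{lem}\label{boundarylinks}
Each $\Lambda_N^\infty$ maps $C_0(W^N)$ into $C_0(\Omega)$. The images, for $N\ge1$, span a dense subspace of $C_0(\Omega)$.
\end{lem}

\begin{proof}
With $h(u)=e^{-iu+u^2/2}/(1-iu)=1+O(|u|^3)$ we have
\begin{align}\label{product}
F_\omega(r)=e^{i\gamma_1r-\delta r^2/2}\prod_{k\geq1}h(\alpha_k^+r)\,h(-\alpha_k^-r).
\end{align}
Since $\alpha_k^\pm\le\sqrt{\delta/k}$, the product converges uniformly for bounded $\delta$, so $F_\omega(r)$ is continuous in $\omega$. The characteristic function of the $N\times N$ corner, at a matrix with eigenvalues $r_1,\dots,r_N$, is $\prod_jF_\omega(r_j)$. By L\'evy's theorem $\Lambda_N^\infty(\omega,\cdot)$ is weakly continuous in $\omega$.

The entry $X_{11}$ lies between the extreme eigenvalues of the corner. For decay at infinity it thus suffices to show that $q(\omega)=M_\omega(|X_{11}|\le R)\to0$ as $\omega\to\infty$, for each $R$. The characteristic function of $X_{11}$ is $F_\omega$, so by (\ref{product}) it has mean $\gamma_1$ and variance $\delta$. Moreover,
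\begin{align*}
|F_\omega(r)|^{-2}=e^{\gamma_2r^2}\prod_{k\geq1}\big(1+(\alpha_k^+r)^2\big)\big(1+(\alpha_k^-r)^2\big)\ge1+\delta r^2.
\end{align*}
(These facts are also recorded in \cite[Section 2.2]{AL}.) With $Z$ a standard normal variable,
\begin{align*}
e^{-R^2/2}q(\omega)\le\int e^{-X_{11}^2/2}M_\omega(dX)=\E F_\omega(Z)\le\E\,(1+\delta Z^2)^{-1/2}.
\end{align*}
So $q(\omega)$ is small whenever $\delta$ is large. If $\delta$ is bounded and $|\gamma_1|$ is large, Chebyshev's inequality gives $q(\omega)\le\delta/(|\gamma_1|-R)^2$, which is small too.

Finally, suppose a finite signed measure $\sigma=\sigma^+-\sigma^-$ annihilates all the images. Then $\sigma^+\Lambda_N^\infty=\sigma^-\Lambda_N^\infty$ for every $N$. In particular $\sigma^+$ and $\sigma^-$ have equal mass, and Corollary \ref{bijection} gives $\sigma=0$. Density follows from the Hahn-Banach and Riesz theorems.
\end{proof}

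\section{Hua-Pickrell measures and one-dimensional diffusions}\label{seconedim}

Fix $s=a+ib\in\mathbb C$, which we mostly drop from the notation. For $n\in\mathbb Z$ set
\begin{align*}
c_n=2-2n-2a,\qquad L^{(n)}=(1+x^2)\frac{d^2}{dx^2}+(c_nx+2b)\frac d{dx}.
\end{align*}
The speed density of $L^{(n)}$ is $m_n(x)=(1+x^2)^{-a-n}e^{2b\arctan x}$. For $a>-\frac12$, the Hua-Pickrell probability measure on $W^N$ is
\begin{align*}
\mu^N(dx)=\mathrm{const}\times\Delta_N(x)^2\prod_{j=1}^Nm_N(x_j)\,dx.
\end{align*}

Let $Q_t^n$ be the semigroup of the $L^{(n)}$-diffusion on $\R$. We use two classical facts. First, it has a continuous transition density $p_t^n$, and $m_n(x)p_t^n(x,y)$ is symmetric in $x,y$ \cite[Section 4.11]{IM}. Second, $\det(p_t^n(x_i,y_j))\ge0$ for $x,y\in\mathring W^N$ \cite{KM}.

Let $\mathcal P$ be the space of smooth functions on $\R$ whose derivatives of all orders $k\ge0$ grow at most polynomially. Let $\mathcal A\subset\mathcal P$ consist of those whose derivatives of all orders $k\geq0$ lie in $C_0(\R)$.

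\begin{lem}\label{onedim}
\begin{enumerate}[(i)]
\item The semigroup $Q_t^n$ is Feller, has finite moments of all orders, and preserves $\mathcal P$ and $\mathcal A$. For $f\in\mathcal P$,
\begin{align}\label{commute}
(Q_t^nf)'=e^{c_nt}\,Q_t^{n-1}f'.
\end{align}
\item If $a>-\frac12$, $n\ge1$ and $f\in\mathcal A$, then $Q_t^nf(x)-Q_t^nf(x')\to0$ as $t\to\infty$, for all $x,x'\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
With independent Brownian motions $B$ and $\tilde B$, the linear equation
\begin{align*}
dY_t=\sqrt2\,Y_t\,dB_t+\sqrt2\,d\tilde B_t+(c_nY_t+2b)\,dt
\end{align*}
has generator $L^{(n)}$. Its solution from $x$ has all moments, and by linearity
\begin{align*}
Y_t(x)=xG_t+Y_t(0),\qquad G_t=e^{\sqrt2B_t+(c_n-1)t}>0.
\end{align*}
By dominated convergence $Q_t^n$ preserves $C_0(\R)$, and it also preserves polynomial growth. It is strongly continuous because $\|Q_t^nf-f\|_\infty\le t\|L^{(n)}f\|_\infty$ for $f\in C_c^\infty(\R)$. For $f\in\mathcal P$, differentiation under the expectation gives
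\begin{align*}
(Q_t^nf)'(x)=\E\big[G_tf'(Y_t(x))\big]=e^{c_nt}\,\E\big[e^{\sqrt2B_t-t}f'(Y_t(x))\big].
\end{align*}
Under the weight $e^{\sqrt2B_t-t}$, the motion $B$ acquires drift $\sqrt2$. This replaces $c_n$ by $c_n+2=c_{n-1}$ in the equation for $Y$, proving (\ref{commute}). Iterating (\ref{commute}) shows that $\mathcal P$ and $\mathcal A$ are preserved.

In (ii) we have $c_n-1\le-1-2a<0$. Hence $Y_t(x)-Y_t(x')=(x-x')G_t\to0$ almost surely, and the claim follows since $f$ is bounded and Lipschitz.
\end{proof}

We record the iterated form of (\ref{commute}). With $\theta_k=k(c_N+k-1)$, which is the sum $c_N+c_{N-1}+\dots+c_{N-k+1}$,
\begin{align}\label{iterated}
(Q_t^Nf)^{(k)}=e^{\theta_kt}\,Q_t^{N-k}f^{(k)},\qquad f\in\mathcal P.
\end{align}
Put
\begin{align*}
\lambda_N=\theta_0+\dots+\theta_{N-1}=\tfrac13N(N-1)(1-2N-3a),
\end{align*}
and note that $\lambda_{N+1}=\lambda_N+Nc_{N+1}$.

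\section{Hua-Pickrell semigroups and divided differences}\label{secsemigroups}

For $t>0$ and $x\in\mathring W^N$, the Hua-Pickrell transition kernel, denoted by $P_{HP}^{s,N}(t)$ in \cite{HP}, is the non-negative kernel
\begin{align}\label{kernel}
P_t^N(x,dy)=e^{-\lambda_Nt}\frac{\Delta_N(y)}{\Delta_N(x)}\det\big(p_t^N(x_i,y_j)\big)_{i,j=1}^N\,dy,\qquad y\in W^N.
\end{align}
We let $P_0^N$ be the identity. For $\mathbf f=(f_1,\dots,f_N)\in\mathcal P^N$ define
\begin{align*}
\D(\mathbf f)(x)=\frac{\det(f_i(x_j))_{i,j=1}^N}{\Delta_N(x)}.
\end{align*}
Operators in one variable act on $\mathbf f$ componentwise.

Triangular column operations turn $\D(\mathbf f)$ into the determinant of the divided differences $f_i[x_1,\dots,x_{k+1}]$, $0\le k\le N-1$. By the Hermite-Genocchi formula \cite{deBoor}, $f[x_1,\dots,x_{k+1}]=A_kf^{(k)}(x)$, where $A_0g(x)=g(x_1)$ and
\begin{align*}
A_kg(x)=\int_{u_1,\dots,u_k\ge0,\ u_1+\dots+u_k\le1}g\Big(x_1+\sum_{j=1}^ku_j(x_{j+1}-x_1)\Big)\,du.
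\end{align*}
In particular $A_k1=1/k!$. Thus
\begin{align}\label{divided}
\D(\mathbf f)=\det\big(A_kf_i^{(k)}\big)_{1\le i\le N,\ 0\le k\le N-1},
\end{align}
and this formula extends $\D(\mathbf f)$ to a smooth symmetric function on $\R^N$. Let $\mathcal D_N$ be the linear span of the functions $\D(\mathbf f)$ on $W^N$ with $\mathbf f\in\mathcal A^N$.

\begin{lem}\label{dense}
$\mathcal D_N$ is a dense subspace of $C_0(W^N)$.
\end{lem}

\begin{proof}
For $\mathbf f\in\mathcal A^N$, the entries in (\ref{divided}) are bounded and the first column is $(f_i(x_1))_i$. Hence $|\D(\mathbf f)(x)|\le C\max_i|f_i(x_1)|$ on $\R^N$. By symmetry, $x_1$ may be replaced by any $x_j$, so $\D(\mathbf f)\in C_0(W^N)$.

For $g\in C_c^\infty(\R)$, the choice $f_i(y)=y^{i-1}g(y)$ gives $\D(\mathbf f)(x)=\prod_jg(x_j)$. These products span an algebra which vanishes at no point. It separates the points of $W^N$, since we may take $g(y)=z-y$ on a large interval, for any $z\in\R$. The Stone-Weierstrass theorem now applies.
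\end{proof}

The next lemma is the formula announced in the introduction.

\begin{lem}\label{key}
For $\mathbf f\in\mathcal P^N$ we have, on $\mathring W^N$,
\begin{align}\label{master}
P_t^N\D(\mathbf f)=e^{-\lambda_Nt}\,\D(Q_t^N\mathbf f)=\det\big(A_kQ_t^{N-k}f_i^{(k)}\big)_{1\le i\le N,\ 0\le k\le N-1}.
\end{align}
\end{lem}

\begin{proof}
The factor $\Delta_N(y)$ in (\ref{kernel}) cancels the denominator of $\D(\mathbf f)$. The first equality is then Andr\'eief's identity
\begin{align*}
\int_{W^N}\det\big(p_t^N(x_j,y_l)\big)\det\big(f_i(y_l)\big)\,dy=\det\big(Q_t^Nf_i(x_j)\big),
\end{align*}
where the integral converges absolutely since $Q_t^N$ has all moments. For the second, apply (\ref{divided}) and (\ref{iterated}). Column $k$ yields a factor $e^{\theta_kt}$, and the product of these factors is $e^{\lambda_Nt}$.
\end{proof}

\begin{prop}\label{feller}
The kernels (\ref{kernel}) extend uniquely to a Feller semigroup $P_t^N$ on $W^N$. For $\mathbf f\in\mathcal A^N$, formula (\ref{master}) holds on all of $W^N$.
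\end{prop}

\begin{proof}
Take first $f_i(y)=y^{i-1}$, so that $\D(\mathbf f)=1$. For every $x\in W^N$, the last matrix in (\ref{master}) is triangular with unit diagonal. Hence (\ref{kernel}) is a probability measure for each $x\in\mathring W^N$.

If $\Phi\in\mathcal D_N$, then by (\ref{master}) $P_t^N\Phi$ is the restriction to $\mathring W^N$ of an element of $\mathcal D_N$. By Lemma \ref{dense} and uniform approximation, $P_t^N\Phi$ therefore extends to an element of $C_0(W^N)$ for every $\Phi\in C_0(W^N)$. As $\mathring W^N$ is dense, the extension is unique, and it defines a positive contraction of $C_0(W^N)$. On $\mathcal D_N$, the semigroup law follows from the middle expression in (\ref{master}), and strong continuity follows from the last one and Lemma \ref{onedim}(i). Both pass to $C_0(W^N)$ by density.

The Riesz theorem now gives a measure $P_t^N(x,\cdot)$ for every $x\in W^N$. To find its mass, take $f_i(y)=y^{i-1}e^{-\varepsilon y^2}$, so that $\D(\mathbf f)(y)=e^{-\varepsilon|y|^2}$, and let $\varepsilon\downarrow0$. Each $f_i^{(k)}$ converges pointwise and is dominated by a polynomial, uniformly in $\varepsilon\le1$. So the last determinant in (\ref{master}) tends to the triangular one above, and the mass is $1$.
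\end{proof}

In particular $P_t^N(x,\cdot)$ is weakly continuous in $x$, since vague convergence of probability measures to a probability measure is weak convergence.

\begin{prop}\label{invariant}
If $a>-\frac12$, then $\mu^N$ is the unique invariant probability measure of $P_t^N$.
\end{prop}

\begin{proof}
The density of $\mu^N(dx)P_t^N(x,dy)$ is a constant multiple of
\begin{align*}
\Delta_N(x)\Delta_N(y)\det\big(m_N(x_i)p_t^N(x_i,y_j)\big),
\end{align*}
which is symmetric in $x$ and $y$. Its two marginals agree, so $\mu^N$ is invariant.

Let $\mathbf f\in\mathcal A^N$ and $x,x'\in W^N$. The entries of the last matrix in (\ref{master}) are bounded uniformly in $t$, and only the indices $N-k\ge1$ occur. By Lemma \ref{onedim}(ii) and bounded convergence, the difference between the values of each entry at $x$ and at $x'$ tends to $0$. Therefore
\begin{align*}
P_t^N\D(\mathbf f)(x)-P_t^N\D(\mathbf f)(x')\longrightarrow0\qquad\text{as }t\to\infty.
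\end{align*}
If $\nu$ is an invariant probability measure, integrating against $\nu(dx)\mu^N(dx')$ gives $\nu(\D(\mathbf f))=\mu^N(\D(\mathbf f))$. By Lemma \ref{dense}, $\nu=\mu^N$.
\end{proof}

\begin{rmk}\normalfont
In \cite{HP} the semigroup is also described, from every starting point in $W^N$, by the equations
\begin{align*}
dX_j=\sqrt{2(1+X_j^2)}\,dB_j+\Big(c_NX_j+2b+\sum_{l\ne j}\frac{2(1+X_j^2)}{X_j-X_l}\Big)dt,
\end{align*}
with independent Brownian motions $B_j$. We do not use this description, but it is easily seen to give the same semigroup. For $f_i\in C_c^\infty(\R)$, the function $u(t,x)=e^{-\lambda_Nt}\D(Q_t^N\mathbf f)(x)$ is bounded and smooth on $[0,\infty)\times\R^N$. The product $\Delta_Nu$ solves $\partial_t(\Delta_Nu)=(\sum_jL_{x_j}^{(N)}-\lambda_N)(\Delta_Nu)$. Also $\sum_jL_{x_j}^{(N)}\Delta_N=\lambda_N\Delta_N$, because $L^{(N)}y^k=\theta_ky^k+\text{lower order terms}$. So on $\mathring W^N$, $u$ solves the backward equation of the system above. Any solution $X$ from $x\in W^N$ lies in $\mathring W^N$ at almost every time, as it must for the drift to be defined. By It\^o's formula $u(T-t,X(t))$ is a martingale. Hence $\E\,\D(\mathbf f)(X(T))=P_T^N\D(\mathbf f)(x)$, and by the proof of Lemma \ref{dense}, $X(T)$ has law $P_T^N(x,\cdot)$.
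\end{rmk}

\section{Intertwining and the Feller semigroup on the boundary}\label{secintertwining}

\begin{thm}\label{intertwining}
For all $s\in\mathbb C$, $N\ge1$ and $t\ge0$ we have $P_t^{N+1}\Lambda_N^{N+1}=\Lambda_N^{N+1}P_t^N$, as kernels from $W^{N+1}$ to $W^N$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda_N^{N+1}$ and let $\mathbf g\in\mathcal P^N$. In (\ref{link}) each $y_j$ ranges over its own interval $[x_j,x_{j+1}]$. Integrating column by column gives, for $x\in\mathring W^{N+1}$,
\begin{align}\label{linkaction}
\Lambda\D(\mathbf g')(x)=\frac{N!}{\Delta_{N+1}(x)}\det\big(g_i(x_{j+1})-g_i(x_j)\big)_{i,j=1}^N=N!\,\D(1,\mathbf g)(x),
\end{align}
where $(1,\mathbf g)=(1,g_1,\dots,g_N)$. The last step subtracts consecutive columns in the determinant of size $N+1$.

From a point of $\mathring W^{N+1}$, both $P_t^{N+1}$ and $\Lambda$ charge only the open chambers. So we may combine (\ref{linkaction}), (\ref{master}), (\ref{commute}) and $Q_t^{N+1}1=1$ to get, on $\mathring W^{N+1}$,
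\begin{align*}
P_t^{N+1}\Lambda\D(\mathbf g')&=N!\,e^{-\lambda_{N+1}t}\,\D(1,Q_t^{N+1}\mathbf g)=e^{-\lambda_{N+1}t}\,\Lambda\D\big((Q_t^{N+1}\mathbf g)'\big)\\
&=e^{(Nc_{N+1}-\lambda_{N+1})t}\,\Lambda\D(Q_t^N\mathbf g')=\Lambda P_t^N\D(\mathbf g').
\end{align*}
Every $\mathbf f\in\mathcal A^N$ equals $\mathbf g'$ for some $\mathbf g\in\mathcal P^N$. For such $\mathbf f$, the two ends of the last display are continuous on $W^{N+1}$, because all the kernels are weakly continuous. So they agree everywhere, and Lemma \ref{dense} completes the proof.
\end{proof}

Suppose $a>-\frac12$. By Theorem \ref{intertwining}, $\mu^{N+1}\Lambda_N^{N+1}$ is invariant for $P_t^N$, so it equals $\mu^N$ by Proposition \ref{invariant}. By Corollary \ref{bijection} there is thus a unique probability measure $\mu_{HP}^s$ on $\Omega$ with $\mu_{HP}^s\Lambda_N^\infty=\mu^N$ for all $N$. This is the Hua-Pickrell measure on $\Omega$.

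We can now prove the main result. What remains is the argument of Borodin and Olshanski \cite[Section 2]{BO12}, which we give in full.

\begin{thm}\label{main}
For every $s\in\mathbb C$ there is a unique Feller semigroup $P_t^\infty$ on $\Omega$ such that
\begin{align}\label{final}
P_t^\infty\Lambda_N^\infty\Phi=\Lambda_N^\infty P_t^N\Phi,\qquad t\ge0,\ N\ge1,\ \Phi\in C_0(W^N).
\end{align}
If $\Re(s)>-\frac12$, then $\mu_{HP}^s$ is its unique invariant probability measure.
\end{thm}

\begin{proof}
Fix $\omega$ and $t$. By Theorem \ref{intertwining}, the sequence $\big(\Lambda_N^\infty(\omega,\cdot)P_t^N\big)_{N\ge1}$ is coherent. By Corollary \ref{bijection}, exactly one probability measure $P_t^\infty(\omega,\cdot)$ on $\Omega$ satisfies (\ref{final}) at $\omega$. This defines $P_t^\infty$ and proves its uniqueness.

By Proposition \ref{feller} and Lemma \ref{boundarylinks}, the right side of (\ref{final}) belongs to $C_0(\Omega)$, and the functions $\Lambda_N^\infty\Phi$ span a dense subspace. Hence $P_t^\infty$ preserves $C_0(\Omega)$, and in particular is a measurable kernel. On the same functions,
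\begin{align*}
P_t^\infty P_u^\infty\Lambda_N^\infty\Phi=\Lambda_N^\infty P_{t+u}^N\Phi=P_{t+u}^\infty\Lambda_N^\infty\Phi,\qquad
\|P_t^\infty\Lambda_N^\infty\Phi-\Lambda_N^\infty\Phi\|_\infty\le\|P_t^N\Phi-\Phi\|_\infty.
\end{align*}
The semigroup law and strong continuity follow by density.

Finally, for a probability measure $\nu$ on $\Omega$, (\ref{final}) gives $(\nu P_t^\infty)\Lambda_N^\infty=(\nu\Lambda_N^\infty)P_t^N$. By Corollary \ref{bijection}, $\nu$ is invariant if and only if $\nu\Lambda_N^\infty$ is invariant for $P_t^N$ for every $N$. When $\Re(s)>-\frac12$, Proposition \ref{invariant} shows that this holds if and only if $\nu\Lambda_N^\infty=\mu^N$ for every $N$, that is, $\nu=\mu_{HP}^s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HP} T. Assiotis, \textit{Hua-Pickrell diffusions and Feller processes on the boundary of the graph of spectra}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020); arXiv:1703.01813.

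\bibitem{Bougerol} T. Assiotis, \textit{A matrix Bougerol identity and the Hua-Pickrell measures}, Electron. Commun. Probab. 23 (2018); arXiv:1707.09915.

\bibitem{Exact} T. Assiotis, \textit{Exact solution of interacting particle systems related to random matrices}, arXiv:2210.12450.

\bibitem{Inhom} T. Assiotis, \textit{On some integrable models in inhomogeneous space}, arXiv:2310.18055.

\bibitem{AL} T. Assiotis and F. Li, \textit{On some stochastic evolutions on Laguerre-P\'olya functions}, arXiv:2611.08073.

\bibitem{AM24} T. Assiotis and Z. S. Mirsajjadi, \textit{ISDE with logarithmic interaction and characteristic polynomials}, arXiv:2408.00717.

\bibitem{AM26} T. Assiotis and Z. S. Mirsajjadi, \textit{$\mathsf{GL}_N(\mathbb C)$ Brownian motion and stochastic PDE on entire functions}, arXiv:2605.06429.

\bibitem{AOW} T. Assiotis, N. O'Connell and J. Warren, \textit{Interlacing diffusions}, arXiv:1607.07182.

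\bibitem{Bar} Yu. Baryshnikov, \textit{GUEs and queues}, Probab. Theory Related Fields 119 (2001), 256--274.

\bibitem{deBoor} C. de Boor, \textit{Divided differences}, Surv. Approx. Theory 1 (2005), 46--69.

\bibitem{BO01} A. Borodin and G. Olshanski, \textit{Infinite random matrices and ergodic measures}, Comm. Math. Phys. 223 (2001), 87--123.

\bibitem{BO12} A. Borodin and G. Olshanski, \textit{Markov processes on the path space of the Gelfand-Tsetlin graph and on its boundary}, J. Funct. Anal. 263 (2012), 248--303.

\bibitem{BK} A. I. Bufetov and Y. Kawamoto, \textit{Boundary Feller-Dynkin processes associated with Laguerre processes and Pickrell diffusions}, arXiv:2509.17045.

\bibitem{Faraut} J. Faraut, \textit{Rayleigh theorem, projection of orbital measures and spline functions}, Adv. Pure Appl. Math. 6 (2015), 261--283.

\bibitem{GM} P. Graczyk and J. Ma{\l}ecki, \textit{Strong solutions of non-colliding particle systems}, Electron. J. Probab. 19 (2014).

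\bibitem{IM} K. It\^o and H. P. McKean, \textit{Diffusion Processes and their Sample Paths}, Springer, 1974.

\bibitem{KM} S. Karlin and J. McGregor, \textit{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{OlsSplines} G. Olshanski, \textit{Projections of orbital measures, Gelfand-Tsetlin polytopes, and splines}, J. Lie Theory 23 (2013), 1011--1022.

\bibitem{OlsQ} G. Olshanski, \textit{Extended Gelfand-Tsetlin graph, its $q$-boundary, and $q$-B-splines}, arXiv:1607.04201.

\bibitem{OV} G. Olshanski and A. Vershik, \textit{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

\bibitem{Pic} D. Pickrell, \textit{Mackey analysis of infinite classical motion groups}, Pacific J. Math. 150 (1991), 139--166.

\end{thebibliography}

\end{document}
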